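\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Atomki Anomalies and a Light $Z'$ with Arbitrary Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the Atomki signals in $U(1)'$ models with a short-lived 17 MeV $Z'$, for arbitrary charges, Higgs sector and flavour mixing, and without using anomaly cancellation. Nuclear-spin-dependent parity violation in caesium limits the axial proton coupling to $1.1\times10^{-5}$. Together with gauge invariance, pion decay and a closure inequality, this limits the $^{12}$C signal to a quarter of its reported value, with no model of the carbon states. The $^8$Be signal is also excluded unless the axial neutron coupling dominates. In that case, for central nuclear matrix elements, it implies ${\rm BR}(\pi^+\to e^+\nu Z')\gtrsim2.7\times10^{-10}$, which lies between the two existing SINDRUM limits.
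\end{abstract}

\section{Introduction}

Nuclear transitions can reveal bosons that are light and very weakly coupled to the Standard Model (SM). The Atomki collaboration has reported excesses of wide-angle $e^+e^-$ pairs in $^8$Be \cite{Be}, $^4$He \cite{He} and $^{12}$C \cite{C}. Their kinematics point to a boson of mass \cite{DG}
\begin{equation}
M=16.85\pm0.04~{\rm MeV},
\end{equation}
which we adopt throughout. Let $R$ be the rate of $N^*\to NZ'$, $Z'\to e^+e^-$, divided by that of $N^*\to N\gamma$. For the $1^+$ state $^8$Be(18.15) and the $1^-$ state $^{12}$C(17.23), the reported values are
\begin{equation}
R_{\rm Be}=5.8\times10^{-6},\qquad R_{\rm C}=(3.6\pm0.3)\times10^{-6},
\label{eq:data}
\end{equation}
with an error of about $1\times10^{-6}$ on the first. MEG II has not confirmed the beryllium signal \cite{MEG}, while PADME has a mild excess at the same mass \cite{PADME}.

Delle Rose {\sl et al.} \cite{DR} explained $R_{\rm Be}$ with one family-dependent $U(1)'$ charge assignment, using axial quark couplings as suggested by Kozaczuk {\sl et al.} \cite{KMS}. Since then, pion decay has excluded pure vector couplings \cite{HP}. Pure axial couplings can fit $^8$Be and $^4$He \cite{BT}, but are disfavoured for $^{12}$C by a shell-model estimate \cite{MV}. Fieg {\sl et al.} \cite{Fieg} allowed both types. They found a tension driven by $^{12}$C, whose axial matrix element is poorly known, and open parameter space without it. Kaon decays give strong limits \cite{HPT}, but these involve the strange quark couplings and neglect flavour-changing ones. Explicit $U(1)'$ solutions for $^8$Be and $^4$He continue to be proposed \cite{Batra}.

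Here we treat all charge assignments at once, using data on electrons, neutrinos, pions and nuclei. Two ingredients make this possible. The first is direct $Z'$ exchange between an atomic electron and the nuclear spin. This force has been studied for generic bosons by Gaul {\sl et al.} \cite{Gaul} but, to our knowledge, has not been applied to the Atomki signals. Per unit product of couplings, its effect in caesium is about sixty times that of the $Z'$-induced nuclear anapole moment \cite{DFS} used in Ref.~\cite{Fieg}. The second ingredient is an inequality that replaces the unknown carbon matrix element.

Whatever the scalar sector and the kinetic mixing, the $Z'$ is a linear combination of $W^3$ and the Abelian gauge fields. It therefore enters the covariant derivative as
\begin{equation}
{\cal D}_\mu=\partial_\mu+\dots+i\,(\beta\,T^3+\hat z)\,Z'_\mu ,
\label{eq:cov}
\end{equation}
where $\beta$ is a number and $\hat z$ is a matrix in family space that commutes with $SU(2)_L$. We denote the diagonal couplings of the mass eigenstates by $C_{f,L/R}$, with $C_{f,V/A}=(C_{f,R}\pm C_{f,L})/2$ and $C_\nu\equiv C_{\nu_e,L}$. The nucleon current is $\bar N\gamma^\mu(v_N+a_N\gamma_5)N$, where
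\begin{equation}
v_p=2C_{u,V}+C_{d,V},\quad v_n=C_{u,V}+2C_{d,V},\quad a_p-a_n=g_A\Delta,\quad \Delta\equiv C_{u,A}-C_{d,A},
\end{equation}
and $g_A=1.27$. We leave $a_p+a_n$ free, so that it includes any contribution from heavier quarks.

We make two assumptions, both of which hold in Ref.~\cite{DR}.
\begin{itemize}
\item[(i)] The light left-handed fermions fill complete $SU(2)_L$ doublets, so that the quark and lepton mixing matrices are unitary.
\item[(ii)] The $Z'$ decays to $e^+e^-$ with a Branching Ratio (BR) close to one, and lies on the short-lived side of the region excluded by NA64 \cite{NA64}.
\end{itemize}
The long-lived window \cite{E141,FASER} is thus not covered. Experimental limits, at 90\% confidence or above, are used as strict inequalities and are always combined in the way most favourable to the $Z'$.

\section{Charge Assignment}

Rather than choosing the charges, we derive the conditions that every assignment must obey.

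\paragraph{Gauge invariance.}
By Eq.~(\ref{eq:cov}) and assumption (i), the left-handed coupling matrices in the mass basis satisfy ${\bf C}_\nu-{\bf C}_{e}=\beta$ and ${\bf C}_{u}V-V{\bf C}_{d}=\beta V$. Here $V$ is the CKM matrix and neutrinos are labelled by flavour. The $(1,1)$ entries give
\begin{equation}
C_{u,L}-C_{d,L}=C_\nu-C_{e,L}=\beta,
\label{eq:su2}
\end{equation}
up to flavour-changing couplings multiplied by off-diagonal CKM elements.

These corrections are negligible in any model. A flavour-changing coupling $C$ gives a state of mass $m$ a width of order $|C|^2m^3/(32\pi M^2)$. The total $K$, $D$ and $B$ widths alone then require $|C_{sd}|,|C_{uc}|,|C_{bd}|<10^{-6}$, even allowing for three-body phase space. The top width requires $|C_{ut}V_{td}|\lesssim10^{-6}$. Hence Eq.~(\ref{eq:su2}) holds to within $2\times10^{-6}$. Since $C_V=C_L+C_A$, it implies
\begin{equation}
v_p-v_n=C_\nu-C_{e,L}+\Delta .
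\label{eq:sum}
\end{equation}

\paragraph{Pion decay.}
Hostert and Pospelov \cite{HP} showed that, at leading chiral order and for $m_e\to0$,
\begin{equation}
{\cal M}(\pi^+\to e^+\nu Z')=\sqrt2\,G_FV_{ud}f_\pi\,\big[C_{u,R}-C_{d,R}-C_\nu+C_{e,L}\big]\,\epsilon^*_\mu\,\bar u_\nu\gamma^\mu P_Lv_e .
\end{equation}
By Eq.~(\ref{eq:su2}), the bracket equals $2\Delta$. Under assumption (i), the electron coupling therefore cannot be tuned to cancel this amplitude, as it is in the effective theory of Ref.~\cite{Fieg}. Weak isospin plays a similar role for axion-like particles \cite{ADG}.

Let $q$ be the total lepton momentum, $s=q^2$ and $\lambda=(m_\pi^2-M^2-s)^2-4M^2s$. The lepton tensor integrates over phase space to $(q^\mu q^\nu-sg^{\mu\nu})/12\pi$. Contracting with the $Z'$ polarisation sum gives
\begin{equation}
\frac{d\Gamma}{ds}=\frac{G_F^2|V_{ud}|^2f_\pi^2\Delta^2}{192\pi^3m_\pi^3M^2}\,\lambda^{1/2}\,(\lambda+12sM^2).
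\end{equation}
We integrate and divide by $\Gamma(\pi\to\mu\nu)=G_F^2|V_{ud}|^2f_\pi^2m_\mu^2m_\pi(1-m_\mu^2/m_\pi^2)^2/8\pi$, obtaining
\begin{equation}
{\rm BR}(\pi^+\to e^+\nu Z')=\frac{m_\pi^4\,h(M^2/m_\pi^2)\,\Delta^2}{96\pi^2M^2m_\mu^2(1-m_\mu^2/m_\pi^2)^2}=0.68\,\Delta^2,
\label{eq:pi}
\end{equation}
where $h(x)=1+72x^2-64x^3-9x^4+12x^2(3+4x)\ln x=0.98$. The SINDRUM limit of $6\times10^{-10}$ \cite{Egli,HP} then gives
\begin{equation}
|\Delta|<3.0\times10^{-5},\qquad |a_p-a_n|<3.8\times10^{-5}.
\label{eq:iso}
\end{equation}
Our normalisation agrees with the rate found in Ref.~\cite{DPS} for a pure electron coupling. The coupling limit quoted in Ref.~\cite{HP} is weaker by about $\sqrt2$.

\paragraph{Electron couplings.}
We next show that the electron coupling must be mostly vector-like. The inputs are listed in Tab.~\ref{tab:in}, where $g_e^2=C_{e,V}^2+C_{e,A}^2$. Two entries need explanation.

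\begin{table}[t]
\centering
\begin{tabular}{l|l}
Measurement & Limit\\ \hline
NA64, at the adopted mass \cite{NA64,SC} & $g_e>6.5\times10^{-4}\,e=1.97\times10^{-4}$\\
M\o ller scattering \cite{E158,DR} & $|C_{e,V}C_{e,A}|<10^{-8}$\\
Reactor $\bar\nu_ee$ scattering \cite{TEXONO} & $|C_\nu C_{e,R}|<10^{-8}$\\
Weak charges of $p$ and Cs \cite{Qweak,Wood} & $|C_{e,A}(v_p-v_n)|<2\times10^{-9}$\\
$(g-2)_e$, with $\alpha$ from Rb or Cs \cite{ge} & $7.8\times10^{-6}\,(C_{e,V}^2-5C_{e,A}^2)<8\times10^{-13}$\\
KLOE \cite{KLOE,DR} & $g_e<6.1\times10^{-4}$\\
$\pi^0\to\gamma Z'$ \cite{NA48,Feng} & $|v_p|<3.6\times10^{-4}$
\end{tabular}
\caption{Inputs for the lepton couplings and the vector couplings of the nucleons.}
\label{tab:in}
\end{table}

The $Z'$ shifts the coupling $g_R\simeq0.24$ of reactor antineutrinos to right-handed electrons by $C_\nu C_{e,R}/(2\sqrt2G_FM^2)$. A product of $10^{-8}$ would give $|g_R|>0.8$ and multiply the largest term of the rate by more than ten. TEXONO measures $1.08\pm0.26$ times the SM rate. For $C_{e,A}=0$, the published limit is $8\times10^{-9}$ or better, depending on the sign \cite{Feng}.

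The weak charge of the proton shifts by $2\sqrt2\,C_{e,A}v_p/[G_F(Q^2+M^2)]$. Qweak limits this to $0.01$ at $Q^2=0.025$ GeV$^2$, so $|C_{e,A}v_p|<1.1\times10^{-9}$. The caesium weak charge gives, conservatively, $|C_{e,A}v_{\rm Cs}|<3\times10^{-11}$ for $v_{\rm Cs}=(55v_p+78v_n)/133$ \cite{DFS}. The entry in the table follows from $v_p-v_n=\frac{133}{78}(v_p-v_{\rm Cs})$.

For the next two estimates we measure couplings in units of $10^{-4}$. Both $C_{e,L}^2$ and $C_{e,R}^2$ are at least $g_e^2-2|C_{e,V}C_{e,A}|>1.37^2$. Their sum is $2g_e^2$, so one of them exceeds $1.97^2$. Also $|C_\nu|<1/|C_{e,R}|$. Eqs.~(\ref{eq:sum}) and (\ref{eq:iso}) then give
\begin{equation}
|v_p-v_n|>\min\Big(1.97-\frac1{1.37},\;1.37-\frac1{1.97}\Big)-0.30=0.56 .
\end{equation}
The weak charges now require $|C_{e,A}|<0.36$, and hence $|C_{e,V}|>1.9$.

We also need an upper limit on $|v_p-v_n|$. If it exceeds 3, then $|C_{e,A}|<0.07$, and $(g-2)_e$ gives $|C_{e,V}|<3.22$. By Eq.~(\ref{eq:sum}),
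\begin{equation}
|v_p-v_n|<|C_{e,V}|+0.07+\frac{1}{|C_{e,V}|-0.07}+0.30,
\end{equation}
and the right-hand side increases with $|C_{e,V}|$ in the allowed range. Restoring the units, we have shown that
\begin{equation}
|C_{e,V}|>1.9\times10^{-4},\qquad |v_p-v_n|<4.0\times10^{-4}.
\label{eq:el}
\end{equation}
If other new particles cancel the contribution to $(g-2)_e$, the KLOE limit gives $6.7\times10^{-4}$ in the second inequality.

\paragraph{Caesium.}
The hyperfine dependence of parity violation in $^{133}$Cs \cite{Wood} measures the constant $\kappa$ in
\begin{equation}
H=\frac{G_F}{\sqrt2}\,\kappa\;\boldsymbol\alpha\cdot{\bf I}\;\rho(r),
\label{eq:H}
\end{equation}
where $\boldsymbol\alpha$ are the electron Dirac matrices, $I=7/2$ is the nuclear spin and $\rho$ is the normalised nuclear density. The result is $\kappa=0.112\pm0.016$. Subtracting $0.0140$ for $Z$ exchange and $0.0078$ for the hyperfine correction leaves $0.090\pm0.016$ \cite{HW}.

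This remainder is shared between the SM anapole moment and the $Z'$. The single-particle prediction for the former is $0.07\pm0.02$ in this normalisation \cite{DFS}. We allow it any value between 0 and $0.18$, so that, at two standard deviations,
\begin{equation}
|\kappa_{Z'}|<0.12 .
\label{eq:kappa}
\end{equation}

Up to an overall sign, static $Z'$ exchange gives
\begin{equation}
H_{Z'}=C_{e,V}\sum_ia_i\,\boldsymbol\alpha\cdot\boldsymbol\sigma_i\,\frac{e^{-M|{\bf r}-{\bf r}_i|}}{4\pi|{\bf r}-{\bf r}_i|},
\end{equation}
where the sum runs over the nucleons. In the nuclear ground state, $\sum_ia_i\boldsymbol\sigma_i=2(a_pS_p+a_nS_n)\,{\bf I}/I$, with $S_{p,n}$ the spin expectation values. The Yukawa function integrates to $1/M^2$, so comparison with Eq.~(\ref{eq:H}) yields
\begin{equation}
|\kappa_{Z'}|=\frac{2\sqrt2\,K}{I\,G_FM^2}\,\big|C_{e,V}\,(a_pS_p+a_nS_n)\big| .
\label{eq:kZ}
\end{equation}
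The factor $K$ corrects for the finite range of the force, as in the spin-independent case \cite{BP}.

The range is only 12 fm, and at such distances screening and the electron binding energy can be neglected \cite{Khr}. The effect is dominated by $s_{1/2}$--$p_{1/2}$ mixing. Put $\gamma=\sqrt{1-Z^2\alpha^2}=0.916$ and $y=2Z\alpha m_er$. To first order in $y$, the radial Dirac functions are
\begin{equation}
f\propto r^{\gamma-1}\Big[\varkappa-\gamma+\frac{\gamma+1-\varkappa}{2\gamma+1}\,y\Big],\qquad
g\propto Z\alpha\,r^{\gamma-1}\Big[1-\frac{y}{2\gamma+1}\Big],
\end{equation}
with $\varkappa=-1$ for $s_{1/2}$ and $\varkappa=+1$ for $p_{1/2}$. The angular average of $\psi_s^\dagger\boldsymbol\alpha\psi_p$ is proportional to
\begin{equation}
w(r)=f_sg_p+\tfrac13\,g_sf_p\;\propto\; r^{2\gamma-2}\Big[1-\frac{4(\gamma+1)}{(2\gamma+1)^2}\,y\Big].
\end{equation}
This shape does not depend on the principal quantum numbers, so the many-body atomic factors cancel in $K$. We average $w$ with the Yukawa weight $M^2re^{-Mr}dr$ and divide by its leading term at the nuclear radius $R_N=6.2$ fm:
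\begin{equation}
K\simeq\Gamma(2\gamma)\,(MR_N)^{2-2\gamma}\Big[1-\frac{16\gamma(\gamma+1)}{(2\gamma+1)^2}\,\frac{Z\alpha m_e}{M}\Big]=0.81 .
\end{equation}
As a check, this formula gives $0.72$ at $M=10$ MeV, where the many-body result for the closely related spin-independent amplitude is $0.71$ \cite{DFS}.

Further nuclear-size corrections are of relative order $Z^2\alpha^2/2\simeq8\%$. The $Z'$-induced anapole moment contributes $1.0\times10^6\,|a_pv_{\rm Cs}|$ to $\kappa$ \cite{DFS}, which is at most 5\% of Eq.~(\ref{eq:kZ}) because $|v_{\rm Cs}|<6\times10^{-4}$. We allow for both effects by lowering $K$ to $0.7$.

The shell model gives $S_p=-0.34$ and $S_n\simeq0.001$ \cite{HMS}, and by Eq.~(\ref{eq:iso}) the neutron term is negligible. Thus $|\kappa_{Z'}|=5.8\times10^7\,|C_{e,V}a_p|$. Eqs.~(\ref{eq:kappa}), (\ref{eq:el}) and (\ref{eq:iso}) give, in turn,
\begin{equation}
|C_{e,V}\,a_p|<2.1\times10^{-9},\qquad |a_p|<1.1\times10^{-5},\qquad |a_n|<4.9\times10^{-5}.
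\label{eq:box}
\end{equation}
These limits close the isoscalar direction $a_p=a_n$, to which pion decay is blind.

\section{Results}

We write $\omega$ for the transition energy and $k=\sqrt{\omega^2-M^2}$. As in the earlier analyses, we treat the excited levels as discrete states and use the one-body axial current. The vector and axial amplitudes have opposite parity, so their rates add: $R=R^V+R^A$.

\paragraph{Carbon.}
The vector current acts through the dipole operator $\sum_iv_i{\bf r}_i$. With positions measured from the centre of mass, this is $(v_p-v_n)/e$ times the electric dipole operator. The matrix element therefore cancels in the ratio, which is \cite{FTV,BT}
\begin{equation}
R_{\rm C}^V=\frac{(v_p-v_n)^2}{e^2}\,\frac k\omega\Big(1+\frac{M^2}{2\omega^2}\Big)<0.54\times10^{-6},
\label{eq:CV}
\end{equation}
where we used $k=3.60$ MeV and Eq.~(\ref{eq:el}).

The axial matrix element does not cancel, but it can be bounded. Take ${\bf k}$ along $z$, and let $|x\rangle,|y\rangle,|z\rangle$ be the Cartesian substates of the $1^-$ level. Longitudinal emission can only proceed from $|z\rangle$. It vanishes, because the time and $z$ components of the axial current are odd under the reflection $y\to-y$, while $|z\rangle$ and the ground state $|0\rangle$ are even.

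For polarisation along $x$, the same reflection selects $|y\rangle$, and parity selects the odd part of $e^{-ikz}$. The other transverse polarisation contributes equally. Averaging over the three substates gives
\begin{equation}
\Gamma^A=\frac{k}{2\pi}\cdot\frac23\,|T|^2,\qquad T=\langle0|\sum_ia_i\,\sigma_i^x\sin kz_i\,|y\rangle .
\end{equation}
A rotation by $90^\circ$ about the $y$ axis leaves both states unchanged and turns $\sigma^x\sin kz$ into $-\sigma^z\sin kx$. Hence
\begin{equation}
T=\frac12\sum_ia_i\langle0|B_i|y\rangle,\qquad B_i=\sigma_i^x\sin kz_i-\sigma_i^z\sin kx_i .
\end{equation}
The Pauli matrices anticommute, so $B_i^2=\sin^2kz_i+\sin^2kx_i\le k^2(x_i^2+z_i^2)$. The ground state is spherical, and the Cauchy--Schwarz inequality gives
\begin{equation}
|\langle0|B_i|y\rangle|^2\le\langle0|B_i^2|0\rangle\le\tfrac23\,k^2r_{\rm C}^2 .
\end{equation}
Here $r_{\rm C}$ is the root-mean-square point-nucleon radius. The measured charge radius of $2.47$ fm and isospin symmetry of the ground state give $r_{\rm C}<2.4$ fm. Summing over six protons and six neutrons, we find
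\begin{equation}
\Gamma^A\le\frac2\pi\,k^3r_{\rm C}^2\,\big(|a_p|+|a_n|\big)^2 .
\label{eq:closure}
\end{equation}
This holds for any wave function of the excited state, including any degree of isospin mixing.

With $\Gamma_\gamma=44$ eV \cite{FTV}, Eq.~(\ref{eq:closure}) reads $R_{\rm C}^A\le100\,(|a_p|+|a_n|)^2$, which is below $0.36\times10^{-6}$ by Eq.~(\ref{eq:box}). Adding Eq.~(\ref{eq:CV}), we reach our main result: every model satisfying (i) and (ii) has
\begin{equation}
R_{\rm C}<0.9\times10^{-6}.
\label{eq:main}
\end{equation}
This is a quarter of the value in Eq.~(\ref{eq:data}). Tab.~\ref{tab:var} shows the effect of weakening the main inputs one at a time. To reach even $3.0\times10^{-6}$, the caesium limit would have to fail by a factor of five. Alternatively, two-body currents would have to raise the amplitude to $2.6$ times the largest value that any one-body matrix element can take.

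\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
 & $R^V_{\rm C}$ & $R^A_{\rm C}$ & $R_{\rm C}$\\ \hline
Inputs as in the text & 0.54 & 0.36 & 0.9\\
$(g-2)_e$ replaced by KLOE & 1.51 & 0.36 & 1.9\\
Limit on $a_p$ relaxed by a factor of three & 0.54 & 1.08 & 1.6\\
$M=16.5$ MeV & 0.73 & 0.94 & 1.7\\
$\omega=17.8$ MeV, half a width above the resonance & 0.81 & 1.32 & 2.1\\ \hline
Atomki & & & $3.6\pm0.3$
\end{tabular}
\caption{Upper limits on the carbon signal, in units of $10^{-6}$. In the last two variations the coupling limits are held fixed, and $\Gamma_\gamma$ is scaled as $\omega^3$.}
\label{tab:var}
\end{table}

\paragraph{Beryllium.}
Including isospin mixing, the vector rate is \cite{Feng}
\begin{equation}
R^V_{\rm Be}=\frac{k^3}{e^2\omega^3}\,\big[2\xi\,v_p+(1-2\xi)(v_p-v_n)\big]^2,
\end{equation}
where $\xi=0.05$ with isospin breaking in the transition operator and $\xi=-0.09$ without it. Tab.~\ref{tab:in} and Eq.~(\ref{eq:el}) give $R^V_{\rm Be}<0.2\times10^{-6}$ in both cases. The axial rate is \cite{KMS}
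\begin{equation}
R^A_{\rm Be}=\frac{k}{18\pi\Gamma_\gamma}\Big(2+\frac{\omega^2}{M^2}\Big)(\sigma_pa_p+\sigma_na_n)^2=1.98\times10^5\,(\sigma_pa_p+\sigma_na_n)^2,
\end{equation}
with $\Gamma_\gamma=1.9$ eV and, up to a common sign, $\sigma_p=0.047(29)$ and $\sigma_n=0.132(33)$.

Eq.~(\ref{eq:box}) then implies
\begin{equation}
R_{\rm Be}<1.0\times10^{-6}\qquad{\rm whenever}\qquad|a_n|\le|a_p| .
\end{equation}
The limit is still only $2.4\times10^{-6}$ if both matrix elements are raised by two standard deviations. All such models are excluded as explanations of Eq.~(\ref{eq:data}), among them every model with purely isoscalar or purely isovector axial couplings. The charges of Ref.~\cite{DR} give $C_{u,A}=-C_{d,A}$ and $a_n\simeq-a_p$, for which $R_{\rm Be}<0.4\times10^{-6}$.

For general charges and central matrix elements, the reported rate needs $|\sigma_pa_p+\sigma_na_n|>5.3\times10^{-6}$. Writing this combination as $(\sigma_p+\sigma_n)a_p+\sigma_n(a_n-a_p)$, we obtain
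\begin{equation}
|a_n-a_p|>\frac{5.3\times10^{-6}-0.179\times1.1\times10^{-5}}{0.132}=2.5\times10^{-5}.
\end{equation}
By Eq.~(\ref{eq:pi}), the pion decay signal can then no longer be switched off:
\begin{equation}
{\rm BR}(\pi^+\to e^+\nu Z')\gtrsim2.7\times10^{-10}.
\label{eq:floor}
\end{equation}
Up to a common sign, the only couplings that also satisfy Eq.~(\ref{eq:iso}) are
\begin{equation}
a_p\simeq(0.2\mbox{--}1.1)\times10^{-5},\qquad a_n\simeq(3.6\mbox{--}4.0)\times10^{-5}.
\label{eq:left}
\end{equation}
The PADME excess would need $|C_{e,V}|\ge4.6\times10^{-4}$ \cite{Fieg}, and so a cancellation in $(g-2)_e$. In that case $|a_p|<4.6\times10^{-6}$ and $R^V_{\rm Be}\lesssim0.4\times10^{-6}$, and the same steps raise Eq.~(\ref{eq:floor}) to $4.6\times10^{-10}$.

An earlier SINDRUM search for axions \cite{Eichler} gives ${\rm BR}<10^{-10}$ for masses up to 20 MeV, as quoted in Ref.~\cite{AW}. A longitudinal $Z'$ has the same production distribution as an axion that mixes with the $\pi^0$, up to terms of order $M^2/m_\pi^2$. If that limit carries over, it removes the region (\ref{eq:left}) and gives $R_{\rm Be}<3.4\times10^{-6}$ for all charges.

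We do not claim this as an exclusion, for two reasons. The decay angular distributions of the two bosons differ, and we have not recomputed the acceptance. Moreover, raising both matrix elements and lowering $R_{\rm Be}$ by one standard deviation reduces Eq.~(\ref{eq:floor}) to $0.7\times10^{-10}$.

We also draw no conclusion from $^4$He, whose axial matrix elements are less well controlled. Any fit to it under (i) and (ii) must nevertheless respect Eq.~(\ref{eq:box}), which excludes axial nucleon couplings of $10^{-4}$, the order of magnitude found in Ref.~\cite{BT}.

\section{Conclusion}

A short-lived $Z'$ that decays to $e^+e^-$ and couples to complete left-handed doublets cannot produce the Atomki carbon signal. It therefore cannot account for the Atomki results as a whole. This holds for any charges, Higgs sector, flavour mixing and pattern of anomaly cancellation, and needs no model of the carbon states.

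The beryllium signal taken alone is not fully excluded. It survives only when the axial neutron coupling dominates, and a specific model must in addition pass the kaon limits of Ref.~\cite{HPT}. A search for $\pi^+\to e^+\nu Z'$ at the level of a few times $10^{-11}$ would test this remaining case independently of flavour. So would spin-dependent parity violation in atoms with an unpaired neutron, since Eqs.~(\ref{eq:el}) and (\ref{eq:left}) require $|C_{e,V}a_n|\gtrsim7\times10^{-9}$, three times the present limit for the proton.

\end{document}
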